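\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\Tr{\mathrm{Tr}}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\Y{\mathbf{Y}}

\title{On KM-arcs of large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A KM-arc of type $t$ in $\PG(2,q)$, $q=2^h$, is a set of $q+t$ points meeting every line in $0$, $2$ or $t$ points. Elation KM-arcs of types $q/2$, $q/4$ and $q/8$ exist for all large $h$, whereas every known KM-arc of type $q/2^j$, for a fixed $j\geq4$, needs a divisibility condition on $h$. We prove that for elation KM-arcs such a condition cannot be avoided: if $j\geq 4$ and all prime divisors of $h$ are large in terms of $j$, then there is no elation KM-arc of type $q/2^j$. For translation KM-arcs the same holds from $j=3$ on. Both thresholds are sharp.

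Under the same condition on $h$, we prove Vandendriessche's linearity conjecture for arbitrary KM-arcs of type $q/2^j$. We also use a linear set of minimum size to construct, for every $h\geq5$, KM-arcs of type $q/8$ that are not elation KM-arcs.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

KM-arcs were introduced by Korchm\'aros and Mazzocca \cite{km} as a generalisation of hyperovals. They give words of small weight in the dual code of the plane \cite{vdd}, and they are closely related to linear sets on a projective line \cite{view,clubs}.

To be precise, a \emph{KM-arc of type $t$} in $\PG(2,q)$ is a set $\A$ of $q+t$ points such that every line contains $0$, $2$ or $t$ of them. If $2<t<q$, then $q=2^h$ and $t$ divides $q$. Moreover, there are exactly $q/t+1$ lines meeting $\A$ in $t$ points, called the \emph{$t$-secants}. They partition $\A$ and pass through a common point $N\notin\A$, the \emph{nucleus} (see \cite[Proposition 2.1]{km} and \cite[Theorem 2.5]{gw}).

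We say that $\A$ is an \emph{elation KM-arc} if, for some line $m$, the elations with axis $m$ stabilising $\A$ act transitively on the points of $\A$ on each $t$-secant other than $m$. In that case $m$ is itself a $t$-secant \cite[Theorem 1.4]{elation}. If these elations are transitive on all of $\A\setminus m$, then $\A$ is a \emph{translation KM-arc}.

\subsection{The existence problem}\label{existence}

The central question about KM-arcs, open since \cite{km}, is which pairs $(q,t)$ occur. Write $t=q/2^j$. Korchm\'aros and Mazzocca gave examples whenever $j\mid h$, and these are elation KM-arcs \cite{elation}. G\'acs and Weiner \cite{gw} gave examples whenever $(j+1)\mid h$, and showed how to lift a KM-arc from a subplane. Vandendriessche \cite{small} completed the proof that every admissible type occurs for $q\leq64$.

Constructions that need no subfield are known only for $j\leq3$. There are translation KM-arcs of types $q/2$ and $q/4$ for all $h\geq 3$ \cite{vdd,view}, and De Boeck and Van de Voorde \cite{elation} found elation KM-arcs of type $q/8$ for all $h\geq4$. For type $q/16$, their method produces elation KM-arcs when $h$ is divisible by $4$, $6$ or $7$, and the other values of $h$ were left open. The closest negative result known to us is the non-existence of $2$-clubs of rank $5$ on a line over an extension of degree $5$ \cite{weights}, which excludes translation KM-arcs of type $4$ in $\PG(2,32)$.

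We will show that the sequence $q/2,q/4,q/8$ ends there. For every $j\geq4$, an elation KM-arc of type $q/2^j$ can only exist if $h$ has a prime divisor below a bound depending on $j$ (Theorem \ref{main}). This determines all $j$ for which elation KM-arcs, or translation KM-arcs, of type $q/2^j$ exist for every large even $q$ (Corollary \ref{threshold}). We do not settle the corresponding question for arbitrary KM-arcs.

\subsection{KM-arcs and linear sets of minimum size}

An \emph{$\F_2$-linear set of rank $k$} in $\PG(1,q)$ is the set of points defined by the non-zero vectors of a $k$-dimensional $\F_2$-subspace $W$ of $\F_q^2$. The \emph{weight} of a point is the $\F_2$-dimension of its intersection with $W$. An \emph{$i$-club} has one point of weight $i$ and all other points of weight one, and a \emph{club} is a $(k-1)$-club.

Vandendriessche \cite{vdd} conjectured that the points of a KM-arc on a $t$-secant, together with the nucleus, always form an $\F_2$-linear set. This has been verified for $q\leq32$ \cite{small}. In general, these points are only known to form a Vandermonde set \cite{gw}, which is a weaker property (see \cite[Section 2]{elation}). In Theorem \ref{linear} we prove the conjecture for type $q/2^j$ when the prime divisors of $h$ are large in terms of $j$.

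Our starting point is the work of Jena and Van de Voorde \cite{jv} on linear sets of minimum size. They evaluate polynomials of bounded degree at an element $\alpha$ of large degree, so that a quadratic relation between the values is forced to be an identity of polynomials \cite[Lemma 2.3]{jv}. Over $\F_2$, this gives linear sets of rank $j+1$ with $2^j+1$ points, which is exactly the number of $t$-secants when $t=q/2^j$.

We use their idea in two directions. In Subsection \ref{construction}, we build KM-arcs of type $q/8$ on one of their sets. When $h$ is not divisible by $3$, $4$ or $5$, these appear to be the first ones that are not elation KM-arcs. In the remaining subsections, we reverse the evaluation: if $h$ has no small prime divisors, then every KM-arc of type $q/2^j$ comes from a configuration over a function field. There we can use independent copies of the variables and we can differentiate, neither of which is possible in $\F_q$.

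\section{KM-arcs of type $q/2^j$}

Throughout, $q=2^h$, $n=2^j\geq2$ and $t=q/n\geq4$. We write $\Tr$ for the absolute trace of $\F_q$ and $[w,w']$ for the determinant of two vectors of length two. Any three such vectors satisfy
\begin{equation}\label{cramer}
[w_2,w_3]w_1+[w_1,w_3]w_2+[w_1,w_2]w_3=0.
\end{equation}
The nucleus will always be $N=\langle(0,0,1)\rangle$. The lines through $N$ then correspond to the points $\langle w\rangle$ of $\PG(1,q)$, and the other points on such a line are the points $\langle(w,s)\rangle$, $s\in\F_q$.

\subsection{Construction}\label{construction}

As in \cite{vdd,view,elation}, the points on each secant will be given by trace conditions. The secants will form the linear set of \cite[Theorem 2.7]{jv} with $t_1=t_2=2$, which for $h=4$ goes back to \cite{bonoli,lp}.

\begin{construction}\label{cons}
Let $h\geq5$ and let $\alpha\in\F_q$ satisfy $[\F_2(\alpha):\F_2]\geq4$. Put $R=\{1,\alpha,1+\alpha\}$ and
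\begin{align*}
W_1&=\{(f,g)\mid f,g\in R,\ f\neq g\},\\
W_2&=\{(1,0),(0,1),(1,1)\},\\
B_1&=\{s\in\F_q\mid \Tr(s)=0,\ \Tr(\alpha s)=1,\ \Tr(\alpha^2s)=0\},\\
B_2&=\{s\in\F_q\mid \Tr(f^3s)=1\text{ for all }f\in R\}.
\end{align*}
The vectors of $W_i$ represent the points of weight $i$ of the linear set defined by $\langle1,\alpha\rangle\times\langle1,\alpha\rangle$. Let
$$\A_\alpha=\{\langle(w,s)\rangle\mid w\in W_i,\ s\in B_i,\ i=1,2\}.$$
\end{construction}

\begin{lemma}\label{nothree}
The vectors of $W_1\cup W_2$ define nine distinct lines through $N$. Three points of $\A_\alpha$ on three of these lines are never collinear.
\end{lemma}

\begin{proof}
Put $\nu=1+\alpha+\alpha^2$ and let $f,g\in R$. For $s\in B_1$ we have $\Tr(\nu s)=1$, and $\Tr(fgs)=1$ if and only if $f\neq g$. For $s\in B_2$ we have $\Tr(f\nu s)=0$, since $f\nu$ is the sum of the cubes of the other two elements of $R$.

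For $u\in W_1$, the map $e\mapsto[u,e]$ is a bijection from $W_2$ to $R$. The six vectors of $W_1$ are the images of $(1,\alpha)$ under $\mathrm{GL}(2,2)$, and the subgroup of order three divides them into two classes. If $u\neq u'$ are in the same class, then $u+u'$ is the third vector of that class and $[u,u']=\nu$. If they are in different classes, then $u+u'=fe_0$, where $e_0\in W_2$ and $f=[u,e_0]=[u',e_0]$, so $[u,u']=f^2$. In particular, all determinants of two distinct vectors of $W_1\cup W_2$ are non-zero.

Suppose that the points $\langle(w_i,s_i)\rangle$, $i=1,2,3$, with distinct $w_i$, are collinear. By \eqref{cramer},
$$\Tr(\lambda[w_2,w_3]s_1)+\Tr(\lambda[w_1,w_3]s_2)+\Tr(\lambda[w_1,w_2]s_3)=0$$
for every $\lambda\in\F_q$. In each case, we give a $\lambda$ for which the left-hand side is $1$.
\begin{itemize}
\item If all $w_i\in W_2$, take $\lambda=1$. All three terms are $1$.
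\item If $w_1\in W_1$ and $w_2,w_3\in W_2$, take $\lambda=\nu$. The terms are $1,0,0$.
\item If $w_1,w_2\in W_1$ are in the same class and $w_3\in W_2$, then $[w_1,w_3]\neq[w_2,w_3]$. For $\lambda=[w_1,w_3]$, the terms are $1,0,0$.
\item If $w_1,w_2\in W_1$ are in different classes and $w_3\in W_2$, write $w_1+w_2=fe_0$ and take $\lambda=f$. The first two terms are both $0$ if $w_3=e_0$ and both $1$ otherwise. The third is $1$.
\item If all $w_i\in W_1$, take $\lambda=1$. The sum counts the pairs lying in a common class, and there are one or three of those.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{newfamily}
The set $\A_\alpha$ is a KM-arc of type $q/8$ in $\PG(2,q)$, and it is not an elation KM-arc.
\end{theorem}

\begin{proof}
Both $B_1$ and $B_2$ are defined by three independent conditions, so $\A_\alpha$ has $q/8$ points on each of nine lines through $N$. Let $P\in\A_\alpha$. By Lemma \ref{nothree}, the $q$ points of $\A_\alpha$ off the line $PN$ lie on distinct lines through $P$. Hence every line through $P$ other than $PN$ is a $2$-secant, and $\A_\alpha$ is a KM-arc of type $q/8$.

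Suppose that it is an elation KM-arc whose axis corresponds to $w_0\in W_1\cup W_2$. The elations with this axis and centre $N$ are the maps $(w,s)\mapsto(w,s+\eta[w_0,w])$. So there is an additive group $H$ such that $[w_0,u]H=V^\perp$ for all $u\in W_1\setminus\{w_0\}$, where $V=\langle1,\alpha,\alpha^2\rangle$ and $\perp$ refers to the trace form. The determinants $[w_0,u]$ are not all equal, so $\lambda V=V$ for some $\lambda\notin\F_2$. As $1\in V$ and $|V|=8$, this gives $V=\F_8$, contrary to the choice of $\alpha$.
\end{proof}

\subsection{From finite fields to function fields}

Apart from ensuring that certain polynomials do not vanish, the value of $\alpha$ played no role in Construction \ref{cons}: the configuration is really defined over $\F_2(T)$. We now show that this is typical.

\begin{definition}
A field $K$ is \emph{regular} if it is a finitely generated extension of $\F_2$ in which $\F_2$ is algebraically closed.
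\end{definition}

The next lemma is our substitute for \cite[Lemma 2.3]{jv}. Its proof is a standard compactness argument; see \cite{grosu} for a statement of the same kind over prime fields.

\begin{lemma}\label{lift}
For every $m$ there is a constant $c$ with the following property. If $h$ has no prime divisor $\leq c$ and $x\in\F_q^m$, then there are a regular field $K$ and $y\in K^m$ such that exactly the same polynomials over $\F_2$ of degree at most two vanish at $x$ and at $y$.
\end{lemma}

\begin{proof}
Call the set of polynomials of degree at most two vanishing at $x$ the \emph{pattern} of $x$. Call a pattern \emph{persistent} if, for every $k$, it occurs in a field $\F_{2^{h_k}}$ where $h_k$ has no prime divisor $\leq k$. There are finitely many patterns, so for $c$ large enough, the pattern of $x$ is persistent.

A persistent pattern is the pattern of a tuple $y$ in a non-principal ultraproduct of the fields $\F_{2^{h_k}}$. For fixed $e\geq1$ and all $k\geq e$, the equation $T^{2^e}=T$ has only the solutions $0$ and $1$ in $\F_{2^{h_k}}$. The same is then true in the ultraproduct, so $K=\F_2(y)$ is regular.
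\end{proof}

We refer to the passage from $x$ to $y$ as \emph{lifting}. It preserves, in both directions, all $\F_2$-linear relations between the entries and their pairwise products.

Let $K$ be regular. Then $K\otimes F$ is an integral domain for every field $F$ of characteristic two \cite[Chapter VIII, \S4]{lang}, the tensor product being taken over $\F_2$. In particular, every $K^{\otimes r}$ is a domain. From now on, $F$ is the field of fractions of $\bigcup_rK^{\otimes r}$, and $X_i:K\to F$ is the embedding as the $i$-th factor. The field $X_i(K)$ is linearly disjoint over $\F_2$ from the field generated by the other factors.

If $v_1,\ldots,v_r$ is a basis of an $\F_2$-subspace $V$ of $K$, then
$$\det V:=\det(X_i(v_k))=\sum_{\pi\in \mathrm{Sym}(r)}v_{\pi(1)}\otimes\cdots\otimes v_{\pi(r)}$$
is non-zero and determines $V$. It follows that any $r$ of the maps $X_i$, restricted to $V$, are linearly independent over $F$.

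\begin{lemma}\label{mds}
Let $K$ be regular and let $w_1,\ldots,w_k$ represent distinct points of $\PG(1,K)$, where $k\leq2^r$. Then the $k$ vectors $X_1(w_i)\otimes\cdots\otimes X_r(w_i)\in F^{2^r}$ are linearly independent over $F$.
\end{lemma}

\begin{proof}
Apply the ring homomorphism $K^{\otimes r}\to K$ given by $X_i(x)\mapsto x^{2^{i-1}}$. The vector belonging to $w=(x,y)$ becomes $(x^ey^{2^r-1-e})_{0\leq e<2^r}$. By Vandermonde, these $k$ images have a non-zero $k\times k$ minor. The same minor of the original vectors is then non-zero.
\end{proof}

We will also need some facts about functions $g:E\to\F_2$, where $E$ is an $\F_2$-space of dimension $m$. The \emph{degree} of $g$ is its degree as a reduced polynomial, and its \emph{density} is the proportion of points at which it equals $1$. The following are standard properties of Reed--Muller codes \cite[Chapter 13]{ms}.
\begin{enumerate}
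\item[(R1)] A non-zero function of degree at most $r$ has density at least $2^{-r}$. Equality holds only for indicator functions of affine subspaces of codimension $r$.
\item[(R2)] The function $g$ has degree less than $m-r$ if and only if $\sum_{x\in E}g(x)g'(x)=0$ for all $g'$ of degree at most $r$.
\end{enumerate}
Now let $E=U^*$ be the dual of a space $U$, and let $g$ have degree at most $r$. Write $\Delta_\ell g(x)=g(x+\ell)+g(x)$. Then $\Delta_{\ell_1}\cdots\Delta_{\ell_r}g$ is a constant which depends multilinearly on $\ell_1,\ldots,\ell_r$. It thus defines an element of $U^{\otimes r}$, which we call the \emph{$r$-th part} of $g$. The $r$-th part is additive in $g$ and vanishes precisely when $g$ has degree less than $r$. For $g(\ell)=\prod_{i=1}^r(\ell(u_i)+e_i)$, it equals $\sum_\pi u_{\pi(1)}\otimes\cdots\otimes u_{\pi(r)}$.

\subsection{The points on a $t$-secant}

Let $\A$ be any KM-arc of type $q/n$. Let $D\subseteq\PG(1,q)$ be the set of $n+1$ points corresponding to its $t$-secants. For $d=\langle w_d\rangle\in D$, let $f_d$ be the indicator function of
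$$A_d=\{s\in\F_q\mid\langle(w_d,s)\rangle\in\A\}.$$
The lines missing $N$ are the sets $\{\langle(w,y\cdot w)\rangle\mid w\neq0\}$, $y\in\F_q^2$. Hence, as integers,
\begin{equation}\label{zerotwo}
\sum_{d\in D}f_d(y\cdot w_d)\in\{0,2\}\qquad\text{for all }y\in\F_q^2.
\end{equation}
Before we can lift $\A$, we have to describe it by a bounded number of field elements.

\begin{lemma}\label{bounded}
For every $b\in D$, there is an $\F_2$-subspace $V_b$ of $\F_q$, of dimension at most $n^22^{n+2}$, such that $A_b$ is a union of cosets of $V_b^\perp$.
\end{lemma}

\begin{proof}
For each $d\neq b$, choose $y_d$ with $y_d\cdot w_d=0$; the value $y_d\cdot w_b$ can be prescribed freely. Reduce \eqref{zerotwo} modulo $2$ and apply the $n$ operators $\Delta_{y_d}$. Only the term $d=b$ survives. So all $n$-fold differences of $f_b$ vanish, and $f_b$ has degree at most $n-1$.

Next, regard the $f_d$ as real functions and put $\hat f_d(v)=q^{-1}\sum_sf_d(s)(-1)^{\Tr(vs)}$. Then $\hat f_d(0)=\sum_v\hat f_d(v)^2=1/n$. Fix $a\in D\setminus\{b\}$. By \eqref{zerotwo},
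$$f_a(y\cdot w_a)\sum_{d\neq a}f_d(y\cdot w_d)=f_a(y\cdot w_a).$$
Multiply by $(-1)^{\Tr(v\,y\cdot w_b)}$, where $v\neq0$, and average over $y$. Writing $w_b=\lambda_dw_a+\mu_dw_d$, we find
$$\frac1n\hat f_b(v)+\sum_{d\neq a,b}\hat f_a(\lambda_dv)\hat f_d(\mu_dv)=0.$$
Here $\lambda_d\mu_d\neq0$, so the Cauchy--Schwarz inequality gives $\sum_{v\neq0}|\hat f_b(v)|\leq n-1$.

Let $\delta=2^{-n}/(4n)$ and let $V_b$ be spanned by the non-zero $v$ with $|\hat f_b(v)|\geq\delta$. There are at most $n/\delta$ of these. For $x\in V_b^\perp$, Parseval's identity shows that the density of $\Delta_xf_b$ is at most
$$4\sum_{v\notin V_b}\hat f_b(v)^2\leq4\delta n=2^{-n}.$$
Since $\Delta_xf_b$ has degree at most $n-1$, it is zero by (R1).
\end{proof}

\begin{theorem}\label{linear}
For every $j$ there is a constant $c_1(j)$ such that the following holds whenever $h$ has no prime divisor $\leq c_1(j)$. Let $\A$ be a KM-arc of type $q/2^j$ in $\PG(2,q)$.
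\begin{enumerate}[(a)]
\item Every set $A_d$ is a coset of an additive subgroup of $\F_q$. Hence the points of $\A$ on a $t$-secant, together with the nucleus, form an $\F_2$-linear set.
\item If $D$ is a club, then $\A$ is an elation KM-arc.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $V_d$ as in Lemma \ref{bounded} and put $U_d=V_dw_d$ and $U=\sum_dU_d$. Every $\ell\in U^*$ has the form $u\mapsto\Tr(y\cdot u)$, and $f_d(y\cdot w_d)$ depends only on the restriction of $\ell$ to $U_d$. We obtain functions $g_d:U^*\to\F_2$, of the same degrees as the $f_d$, with $\sum_dg_d=0$. Let $r$ be the largest of these degrees. The $r$-th parts $T_d\in U_d^{\otimes r}$ of the $g_d$ are not all zero, and $\sum_dT_d=0$.

Lift the elements of all $V_d$ and the coordinates of all $w_d$ to a regular field $K$; their number is bounded in terms of $j$. This embeds $U$ in $K^2$, and the $w_d$ still represent distinct points. The relation $\sum_dT_d=0$ becomes
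\begin{equation}\label{relation}
\sum_{d\in D}\gamma_d\,X_1(w_d)\otimes\cdots\otimes X_r(w_d)=0,
\end{equation}
where the $\gamma_d\in V_d^{\otimes r}\subseteq F$ are not all zero. By Lemma \ref{mds}, $2^r<n+1$, so $r\leq j$. Since $f_d$ has density $2^{-j}$, the claim follows from (R1).

(b) We may assume that the $w_d$ are $(0,1)$ and the vectors $(1,a)$, where $a$ runs through a $j$-dimensional $\F_2$-space $A$. By (a), we can choose every $V_d$ of dimension $j$, with $A_d$ a coset of $V_d^\perp$. Then \eqref{relation} holds with $r=j$ and $\gamma_d=\det V_d$. On the other hand, a product of fewer than $j$ linear forms sums to zero over $A$, so
$$\sum_{a\in A}X_1(1,a)\otimes\cdots\otimes X_j(1,a)=\det A\cdot(0,1)\otimes\cdots\otimes(0,1).$$
By Lemma \ref{mds}, these $n+1$ vectors satisfy only one relation up to a scalar. Hence $\det V_d$, and therefore $V_d$, is the same for all $d\neq\langle(0,1)\rangle$. The corresponding sets $A_d$ are cosets of a single subgroup, which means that $\A$ is an elation KM-arc \cite[Lemma 2.1]{elation}.
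\end{proof}

\subsection{Elation KM-arcs}

\begin{definition}
An \emph{elation system of dimension $j$} over a field $K$ of characteristic two consists of a set $A\subseteq K$ of size $n=2^j$, a $j$-dimensional $\F_2$-subspace $V$ of $K$ and a map $z:A\to V^*$, $a\mapsto z_a$, with the following property. For every $\F_2$-linear map $S:K\to\F_2$, the map
$$\pi_S:A\to V^*,\qquad\pi_S(a)(v)=z_a(v)+S(av),$$
is either bijective or has all its fibres of size $0$ or $2$, and the first case occurs for a proportion $1/n$ of the maps $S$. (Only the restriction of $S$ to the finite span of the products $av$ matters.) The system is \emph{affine} if $A$ is an affine $\F_2$-subspace and $z$ is an affine map.
\end{definition}

\begin{lemma}\label{system}
For every $j$ there is a constant $c_2(j)$ such that, if $h$ has no prime divisor $\leq c_2(j)$, then an elation KM-arc of type $q/2^j$ gives rise to an elation system of dimension $j$ over a regular field. For a translation KM-arc, this system is affine.
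\end{lemma}

\begin{proof}
Let the axis correspond to $w=(0,1)$. By \cite[Lemma 2.1]{elation}, the points of the arc $\A$ off the axis are the points $\langle(1,a,s)\rangle$ with $a\in A$ and $s\in s_a+V^\perp$, where $|A|=n$ and $\dim V=j$. Put $z_a(v)=\Tr(s_av)$.

For $S(x)=\Tr(yx)$, the fibre of $\pi_S$ over $v\mapsto\Tr(uv)$ corresponds to the points of $\A$ of the form $\langle(1,a,u+ya)\rangle$. These are the points of $\A$ off the axis on a line through $\langle(0,1,y)\rangle$. So the fibre has size $1$ if $\langle(0,1,y)\rangle\in\A$, which happens for $q/n$ values of $y$, and size $0$ or $2$ otherwise. We have thus found an elation system over $\F_q$. For a translation KM-arc, the pairs $(a,s)$ form a coset of a subgroup of $\F_q^2$, so the system is affine.

All these properties depend only on $z$ and on the $\F_2$-linear relations between the elements $a$, $v$ and $av$. They are therefore preserved when we lift $A\cup V$.
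\end{proof}

In the next three lemmas, $(A,V,z)$ is an elation system of dimension $j\geq3$ over a regular field $K$. Let $f(S)=1$ if $\pi_S$ is bijective and $f(S)=0$ otherwise. Every fibre of $\pi_S$ has size congruent to $f(S)$ modulo $2$. So, for independent $v_1,\ldots,v_r\in V$, we have in $\F_2$
\begin{equation}\label{parity}
\sum_{a\in A}\prod_{i=1}^r\bigl(z_a(v_i)+S(av_i)\bigr)=
\begin{cases}0&\text{if }r<j,\\ f(S)&\text{if }r=j.\end{cases}
\end{equation}
We are free to translate $A$, to multiply $A$ or $V$ by a non-zero scalar, and to add a constant to $z$. These operations preserve elation systems, as well as affine ones.

\begin{lemma}\label{normal}
After these operations, we may assume that $A=V$, $1\in V$ and $z_0=0$. For any basis $v_1,\ldots,v_j$ of $V$, there are then $e_i\in\F_2$ such that $f(S)=\prod_{i=1}^j(S(v_i^2)+e_i)$.
\end{lemma}

\begin{proof}
Regard \eqref{parity} as an identity between functions of $S$. For $1\leq r<j$, its $r$-th part is
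$$\det\langle v_1,\ldots,v_r\rangle\sum_{a\in A}X_1(a)\cdots X_r(a)=0.$$
Hence $\sum_aa^{\otimes r}=0$ for these $r$. As $|A|$ is even, every function of degree less than $j$ on the span of $A$ sums to zero over $A$. If this span has dimension $m$, then the indicator function of $A$ has degree at most $m-j$ by (R2), and density $2^{j-m}$. By (R1), $A$ is an affine subspace, and we translate it to a subspace.

By \eqref{parity}, $f$ has degree at most $j$. Its density is $2^{-j}$, so $f(S)=\prod_i(S(p_i)+e_i)$ for some independent $p_1,\ldots,p_j\in K$. Let $(a_i)$ and $(v_i)$ be bases of $A$ and $V$. For linear forms $L_i$ on $A$, we have
\begin{equation}\label{permanent}
\sum_{a\in A}L_1(a)\cdots L_j(a)=\det(L_i(a_k)).
\end{equation}
The $j$-th part of \eqref{parity} with $r=j$ therefore reads
\begin{equation}\label{mixed}
\sum_{\pi,\rho\in\mathrm{Sym}(j)}\ \prod_{i=1}^jS_i(a_{\pi(i)}v_{\rho(i)})=\det(S_i(p_k)).
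\end{equation}
Write $K_F=K\otimes F$, and similarly $A_F$ and $V_F$. By multilinearity, \eqref{mixed} holds for all $F$-linear forms $S_i$ on $K_F$. Up to a non-zero factor, it also holds for arbitrary bases of $A_F$ and $V_F$. Extend each $X_i$ to an $F$-algebra homomorphism $K_F\to F$, and choose the bases for which $X_i(a_k)=X_i(v_k)=\delta_{ik}$.

Put $S_i=X_i$ for $i\geq3$. The right-hand side of \eqref{mixed} becomes an alternating form of rank at most two in $(S_1,S_2)$. The left-hand side becomes the form
$$a_1v_1\wedge a_2v_2+a_1v_2\wedge a_2v_1.$$
So these four products are linearly dependent over $F$. Applying $X_1$ and $X_2$, we see that the dependence involves only $a_1v_2$ and $a_2v_1$. In the same way, $a_1v_k$ and $a_kv_1$ are proportional for every $k$. They are non-zero, as $K_F$ is a domain, so $a_1V_F=v_1A_F$.

Fix a non-zero $v_0\in V$ and define $a_0\in A_F$ by $a_1v_0=v_1a_0$. Cancelling $v_1$ gives $a_0V_F=v_0A_F$. The condition $a_0V\subseteq v_0A_F$ is a linear system for $a_0$ with coefficients in $\F_2$, so it also has a non-zero solution in $A$. Thus $A$ is a scalar multiple of $V$, and we can arrange that $A=V$, $1\in V$ and $z_0=0$.

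Finally, for this normalised system, take $S_i=X_i$ for all $i$ in \eqref{mixed}, with bases over $\F_2$. We get $\det\langle p_1,\ldots,p_j\rangle=(\det V)^2=\det\langle v_1^2,\ldots,v_j^2\rangle$. So these two spaces coincide, and $f$ has the stated form.
\end{proof}

We keep this normalisation and replace $K$ by $\F_2(V)$. This is a finitely generated transcendental extension of a perfect field, so it has a non-zero derivation $\partial$ \cite[Chapter VIII, \S5]{lang}, and $\partial$ does not vanish on $V$. Put $X=X_1$ and regard
$$X,\qquad X':v\mapsto X(\partial v),\qquad X^2:v\mapsto X(v)^2$$
as elements of $V_F^*=V^*\otimes F$. We distinguish two cases, according to whether
$$\omega=X\wedge X'\wedge X^2\in\textstyle\bigwedge^3V_F^*$$
vanishes or not.

\begin{lemma}\label{case1}
If $\omega=0$, then $j=3$ and the system is not affine.
\end{lemma}

\begin{proof}
The forms $X$ and $X^2$ are independent and $\partial1=0$. So there is a non-zero $\beta\in K$ such that $\partial v=\beta(v+v^2)$ for all $v\in V$. Suppose that $v_1v_2=v_3v_4$ for non-zero $v_i\in V$. Taking logarithmic derivatives gives $v_1+v_2=v_3+v_4$, and hence $\{v_1,v_2\}=\{v_3,v_4\}$. It follows that $aV\cap bV=\{0,ab\}$ for all independent $a,b\in V$.

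If $z_a(b)=z_b(a)$ for such a pair, then there is an $S$ with $S(av)=z_a(v)$ and $S(bv)=z_b(v)$ for all $v\in V$. But then $0$, $a$ and $b$ lie in one fibre of $\pi_S$, which is impossible. Hence $z_a(b)+z_b(a)=1$ for all independent $a,b$.

Now fix independent $a,a'\in V$. For every $b\notin\langle a,a'\rangle$, the linearity of $z_b$ gives
$$(z_a+z_{a'}+z_{a+a'})(b)=1.$$
In particular, $z$ is not additive, so the system is not affine. Moreover, a linear form equals $1$ on at most half of $V$. So $n-4\leq n/2$, that is, $j\leq3$.
\end{proof}

\begin{lemma}\label{case2}
If $\omega\neq0$, then $j=3$ and the system is not affine.
\end{lemma}

\begin{proof}
We first extract two identities from \eqref{parity}. We then differentiate them, use the result to bound the degree of $z$, and finally analyse the quadratic part of $z$. Fix a basis $v_1,\ldots,v_j$ of $V$ and use it to identify $\bigwedge^jV_F^*$ with $F$.

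\medskip\noindent\emph{Step 1: two identities.}
Expand the product in \eqref{parity} for $r=k+1<j$. The term $\sum_a\prod_iS(av_i)$, which does not involve $z$, is zero because the product has degree less than $j$ in $a$. The remaining terms have degree at most $k$ in $S$. Taking $k$-th parts, for every choice of $k+1$ basis vectors, we obtain
\begin{equation}\label{hom}
\sum_{a\in V}X_1(a)\cdots X_k(a)\ z_a\wedge X_1\wedge\cdots\wedge X_k=0\qquad(0\leq k\leq j-2).
\end{equation}

For $r=j$, the term not involving $z$ is $\det(S(v_iv_l))$, by \eqref{permanent}. This matrix is symmetric with entries in $\F_2$, so the contributions of a permutation and its inverse cancel unless they coincide. Hence
$$\det(S(v_iv_l))=\prod_iS(v_i^2)+\sum_{i<l}S(v_iv_l)\prod_{p\neq i,l}S(v_p^2)+(\text{terms of degree}\leq j-2).$$
The first product also occurs in $f(S)$, by Lemma \ref{normal}. Cancelling it and taking $(j-1)$-th parts, we obtain
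\begin{equation}\label{inhom}
\sum_{a\in V}X_1(a)\cdots X_{j-1}(a)\ z_a\wedge X_1\wedge\cdots\wedge X_{j-1}
=\sum_{i<l}\det M_{il}+e\wedge X_1^2\wedge\cdots\wedge X_{j-1}^2.
\end{equation}
Here $e\in V^*$ is given by $e(v_i)=e_i$, and $M_{il}$ is the square matrix of order $j-1$ whose $k$-th row consists of $X_k(v_iv_l)$ and the entries $X_k(v_p)^2$, $p\neq i,l$.

\medskip\noindent\emph{Step 2: differentiation.}
Equations \eqref{hom}, for $k\geq2$, and \eqref{inhom} have coefficients in a tensor power of $K$. Apply $\partial$ in the second factor, and then substitute $X_1$ for $X_2$. Since $X\wedge X=0$, this turns $X_1(a)X_2(a)\,X_1\wedge X_2$ into $X(a)^2\,X\wedge X'$. It kills the last term of \eqref{inhom}, because squares have derivative zero. For the same reason, the only entry left in the second row of $M_{il}$ is $X(v_i)X'(v_l)+X(v_l)X'(v_i)$. By Laplace expansion, $\sum_{i<l}\det M_{il}$ therefore becomes $\omega\wedge X_3^2\wedge\cdots\wedge X_{j-1}^2$.

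Write $Y_i=X_{i+2}$ and $\Y=Y_1\wedge\cdots\wedge Y_m$, with $\Y=1$ if $m=0$. We have shown that
\begin{equation}\label{diff}
\sum_{a\in V}X(a)^2\,Y_1(a)\cdots Y_m(a)\ z_a\wedge X\wedge X'\wedge\Y=
\begin{cases}0&\text{if }m\leq j-4,\\ \omega\wedge Y_1^2\wedge\cdots\wedge Y_m^2&\text{if }m=j-3.\end{cases}
\end{equation}
The coordinates of $\Y$ are independent over $\F_2$, and hence over $X(K)$. Consequently, for $m\leq j-3$,
\begin{equation}\label{nonzero}
\eta\wedge\Y\neq0\quad\text{for every non-zero }\eta\in\textstyle\bigwedge^3V^*\otimes X(K).
\end{equation}

\medskip\noindent\emph{Step 3: the map $z$ has degree at most two.}
By \eqref{hom} with $k=0$ we have $\sum_az_a=0$, so $z$ has degree at most $j-1$. Suppose that its degree is at most $s$, where $2\leq s\leq j-1$, and put $m=j-s-1$. For $L_0,\ldots,L_m\in V_F^*$, define
$$Z(L_0,\ldots,L_m)=\sum_{a\in V}L_0(a)\cdots L_m(a)\,z_a\in V_F^*.$$
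This is a symmetric multilinear map defined over $\F_2$. If all $L_i$ lie in $V^*$ and two of them are equal, then the summand has degree at most $m+s<j$ and the sum is zero. So $Z$ is alternating.

It follows that $L\mapsto Z(L,Y_1,\ldots,Y_m)$ induces a linear map on the $(j-m)$-dimensional space $V_F^*/\langle Y_1,\ldots,Y_m\rangle$. By \eqref{hom} with $k=m+1$, and the symmetry between the tensor factors, every $X_i$ other than $Y_1,\ldots,Y_m$ gives an eigenvector of this map. There are infinitely many of these, and any $j-m$ of them form a basis, so the map is multiplication by a scalar $\theta$. Thus
\begin{equation}\label{scalar}
Z(L,Y_1,\ldots,Y_m)\wedge\Y=\theta\,L\wedge\Y\qquad\text{for all }L\in V_F^*.
\end{equation}
Taking $L\in V^*$ with $L\wedge\Y\neq0$, we see that $\theta$ lies in the field $F_0$ generated by $Y_1(K),\ldots,Y_m(K)$. Taking $L=X^2$, we see that the left-hand side of \eqref{diff} equals $\theta\,\omega\wedge\Y$.

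If $s\geq3$, then $m\leq j-4$, and \eqref{diff} and \eqref{nonzero} give $\theta=0$. By \eqref{scalar} and symmetry, $Z(X_1,\ldots,X_{m+1})$ then lies in the span of any $m$ of the independent forms $X_1,\ldots,X_{m+1}$, so it is zero. This says that $\sum_aa^{\otimes(m+1)}\otimes z_a=0$. Together with $\sum_az_a=0$ and (R2), it shows that $z$ has degree at most $s-1$. Repeating the argument, we arrive at $s=2$.

\medskip\noindent\emph{Step 4: conclusion.}
Take $s=2$, so $m=j-3$. Equation \eqref{diff} now reads
$$\theta\,\omega\wedge\Y=\omega\wedge Y_1^2\wedge\cdots\wedge Y_m^2.$$
Write $\omega=\sum_iX(b_i)\,\omega_i$, where the $b_i\in K$ are independent over $\F_2$ and the $\omega_i\in\bigwedge^3V^*$ are non-zero. The $X(b_i)$ are independent over $F_0$, so
$$\theta\,(\omega_i\wedge\Y)=\omega_i\wedge Y_1^2\wedge\cdots\wedge Y_m^2=(\omega_i\wedge\Y)^2$$
for every $i$. By \eqref{nonzero}, $\theta=\omega_i\wedge\Y\neq0$ for every $i$. In particular $Z\neq0$, so $z$ has degree exactly two and the system is not affine.

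Applying \eqref{nonzero} to the differences of the $\omega_i$, we also see that they are all equal. So $\omega$ is a non-zero multiple of $\omega_1$, and $X\wedge\omega_1=0$. The coordinates $X(v_1),\ldots,X(v_j)$ of $X$ are independent over $\F_2$, so $L\wedge\omega_1=0$ for every $L\in V^*$. For a non-zero element of $\bigwedge^3V^*$, this is only possible if $j=3$.
\end{proof}

\begin{theorem}\label{main}
For every $j\geq3$ there is a constant $c(j)$ such that the following holds whenever $q=2^h$ and $h$ has no prime divisor $\leq c(j)$.
\begin{enumerate}[(a)]
\item There is no translation KM-arc of type $q/2^j$ in $\PG(2,q)$.
\item If $j\geq4$, there is no elation KM-arc of type $q/2^j$ in $\PG(2,q)$, and no KM-arc of that type whose $t$-secants form a club.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c(j)=\max\{c_1(j),c_2(j)\}$. By Lemma \ref{system}, an elation KM-arc gives an elation system of dimension $j$ over a regular field, which is affine for a translation KM-arc. By Lemmas \ref{normal}, \ref{case1} and \ref{case2}, we have $j=3$ and the system is not affine. The statement about clubs follows from Theorem \ref{linear}(b).
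\end{proof}

Taking $h$ to be a large prime, and recalling the constructions from Subsection \ref{existence}, we obtain the following.

\begin{corollary}\label{threshold}
Let $j\geq1$. Elation KM-arcs of type $q/2^j$ exist for all sufficiently large even $q$ if and only if $j\leq3$. Translation KM-arcs of type $q/2^j$ exist for all sufficiently large even $q$ if and only if $j\leq2$.
\end{corollary}

An $i$-club of rank $h$ in $\PG(1,2^h)$ yields a translation KM-arc of type $2^i$ \cite[Theorem 2.1]{view}. So Theorem \ref{main} also restricts the weight distributions of linear sets.

\begin{corollary}
If $j\geq3$, $h\geq j+2$ and $h$ has no prime divisor $\leq c(j)$, then there is no $(h-j)$-club of rank $h$ in $\PG(1,2^h)$.
\end{corollary}

\begin{remark}
It would not be enough to assume that $h$ is large in Theorem \ref{main}, since the construction of \cite{km} gives translation KM-arcs of type $q/2^j$ for every multiple $h$ of $j$.
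\end{remark}

\subsection{Open Problems}

We have determined for which $j$ elation KM-arcs of type $q/2^j$ exist without a condition on the subfields of $\F_q$. The following questions remain.

\begin{enumerate}[(A)]
\item Is there any KM-arc of type $q/16$ when $h$ is a large prime? By Theorems \ref{linear} and \ref{main}, it would meet each of its $17$ long secants in a coset, and these secants would not form a club. Theorem \ref{newfamily} shows that this situation does occur for type $q/8$, so the question cannot be reduced to elation KM-arcs without a further argument.

\item The compactness argument of Lemma \ref{lift} gives no value for $c(j)$. The examples of \cite{elation} show that $c(4)\geq7$. What is the exact set of $h$ for which $\PG(2,2^h)$ contains an elation KM-arc of type $q/16$?

\item Lemma \ref{bounded} holds for every $h$, but our proof of Theorem \ref{linear} needs a regular field. Does Vandendriessche's conjecture hold for type $q/2^j$ for all large $h$, including those with small prime divisors?
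\end{enumerate}

\end{document}
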